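# A Quantum Algorithm for Partition Functions with Sublinear Dependence on the Precision

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a quantum algorithm that approximates the partition function of a spin system on $n$ vertices to relative error $\varepsilon$ with $\tilde O(n/\varepsilon^{a})$ gates, for a constant $a<1$. It applies to all permissive bounded-degree systems with coupling independence. It covers colorings, the Ising model, matchings and independent sets, for which Cornelissen and Hamoudi obtained $\tilde O(n^{5/4}/\varepsilon)$ quantum walk steps. The dependence on $n$ is optimal up to logarithms. The dependence on $\varepsilon$ is below the $\Omega(1/\varepsilon)$ bound that holds for algorithms based on reflections through Gibbs states. The circuit has polylogarithmic depth and uses no quantum random access memory.

The method is to linearize a recursion for marginal probabilities around a solution of constant accuracy. This expresses $\ln Z$ as a rapidly decaying series in which each term is cheap to compute. We add up the large terms directly and apply amplitude estimation only to the small remainder. For example, matchings in graphs of maximum degree three can be counted with any exponent $a>1/2$.

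## 1 Introduction

A spin system assigns one of $q$ values to each vertex of a graph $G=(V,E)$ with $n$ vertices. Given a symmetric matrix $A$ and a vector $B$ with nonnegative entries, its *partition function* is
$$Z=\sum_{\sigma\in[q]^V}W(\sigma),\qquad W(\sigma)=\prod_{v\in V}B(\sigma_v)\prod_{uv\in E}A(\sigma_u,\sigma_v), \tag{1}$$
and its Gibbs distribution is $\mu=W/Z$. Many counting problems have this form. Exact evaluation is #P-hard in general, so one asks for an estimate with relative error $\varepsilon$. We consider graphs of constant maximum degree $\Delta$.

Two classical methods are relevant here. Simulated annealing takes time $\tilde O(n^2/\varepsilon^2)$ when the Glauber dynamics mixes optimally [SVV09, CLV21]. Correlation decay [Wei06, BGK+07] is deterministic and takes time $\tilde O(n(n/\varepsilon)^b)$, where $b$ diverges at the phase transition. Recent work combines local recursions with sampling to obtain subquadratic running times [AFF+25, CCLZ26, PMS26].

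Quantum algorithms have followed the annealing method [Mon15, HW20, AHN+22]. For a state space $\Omega$ and a Markov chain with spectral gap $\delta$, Cornelissen and Hamoudi [CH23] use $\tilde O(\log^{3/4}|\Omega|/(\varepsilon\sqrt\delta))$ quantum walk steps. This is $\tilde O(n^{5/4}/\varepsilon)$ in each of their four applications to spin systems. Wang, Stilck França and Slezak [WSS26] treat quantum Hamiltonians with $\tilde O(n/\varepsilon)$ calls to a block encoding and to coherent thermal state preparation. The application of [CH23] to volume estimation was improved in [CAG26, Zha26]. These annealing algorithms all pay a factor $1/\varepsilon$. Chen and Nannicini [CN24] proved that this factor is necessary when the Hamiltonian is accessed by reflections through Gibbs states.

### 1.1 Contributions

We show that access to the graph removes this barrier. At the same time we reduce the dependence on $n$ to nearly linear.

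**Theorem 4.4 (Informal).** *For every permissive bounded-degree spin system with coupling independence there is a constant $a<1$ such that $Z$ can be approximated to relative error $\varepsilon$ by a quantum circuit with $\tilde O(n/\varepsilon^a)$ gates and polylogarithmic depth. On graphs of subexponential growth, it suffices that the Glauber dynamics has spectral gap $\Omega(1/n)$ under every pinning.*

To our knowledge, this is the first quantum algorithm for these problems whose cost is sublinear in $1/\varepsilon$. Table 1 compares it with earlier work. A walk step for the Glauber dynamics addresses a spin in superposition, whereas our bound counts only one- and two-qubit gates.

| | Cost, up to logarithms | Unit |
|---|---|---|
| [SVV09, CLV21] | $n^2/\varepsilon^2$ | classical time |
| [CCLZ26, PMS26] | $(n/\varepsilon)^{2-c}$ for some $c>0$ | classical time |
| [Wei06, BGK+07] | $n(n/\varepsilon)^b$ | deterministic time |
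| [HW20, AHN+22] | $n^{3/2}/\varepsilon$ | quantum walk steps |
| [CH23] | $n^{5/4}/\varepsilon$ | quantum walk steps |
| [WSS26] | $n/\varepsilon$ | state preparations |
| **This work** | $n/\varepsilon^a$, with $a<1$ | gates |

*Table 1. Partition function estimation on bounded-degree graphs. The ranges of validity differ between rows.*

When a contracting tree recursion is available, the exponent is explicit.

**Proposition 4.2 (Informal).** *If a contracting tree recursion gives a deterministic algorithm with running time $\tilde O(n(n/\varepsilon)^b)$, then the bound above holds for every $a>b/(1+b)$.*

Table 2 lists the consequences. For rational weights, they include the parameter ranges of all four spin applications in [CH23].

| Problem | Range ($d=\Delta-1$) | Exponent $a$ |
|---|---|---|
| $k$-colorings | $k\ge 11\Delta/6$ | some $a<1$ |
| Ising model | $\tanh(\beta/2)<1/d$ | any $a>\ln d/\ln\coth(\beta/2)$ |
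| Matchings | every fixed $\Delta$ | some $a<1$; any $a>1/2$ for $\Delta=3$ |
| Independent sets | $\Delta=3,\ 4,\ 5$ | $0.62,\ 0.86,\ 0.99$ |

*Table 2. Exponents in the bound $\tilde O(n/\varepsilon^a)$. General activities are treated in Section 4.2.*

Appendix B shows that $\Omega(n)$ queries are necessary. It also shows that our Ising exponent is optimal for estimating a single marginal. We do not prove that it is optimal for $Z$ itself.

The algorithm needs the local structure in (1). It does not improve the bound of [CH23] for an arbitrary Hamiltonian and Markov chain, and it does not address volume estimation. The constants depend on $\Delta$ and on the weights, and the exponent given by the general theorem can be very close to $1$.

### 1.2 Proof overview

**Parallel subroutines (Section 2).** We estimate a mean to error $1/t$ by running $O(t)$ short circuits side by side, as in [OWY25]. All of them read the same graph. One sorting network serves their requests together, following [BBG+13]. This replaces quantum random access memory at an additive cost of $\tilde O(n)$ gates.

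**Summing a decaying series (Section 3.1).** Suppose a number is a sum of terms indexed by bit strings $\omega$, each of magnitude at most $2^{-|\omega|/a}$. The first $\varepsilon^{-a}$ terms can be added directly. The rest form the mean of a random variable of magnitude $\tilde O(\varepsilon^{1-a})$, which amplitude estimation handles at the same cost. Separating a main part in this way is the method of Novak [Nov01] and Heinrich [Hei02] for quantum integration.

**Constructing the series (Section 3.2).** The main difficulty is to sample the remainder cheaply. Running a recursion to large depth makes its error small, but it also makes each evaluation polynomially expensive. We instead compute every marginal to *constant* accuracy and write an exact polynomial equation for the errors. After rescaling, only its linear coefficients matter, and these are the derivatives of the recursion at the true marginals. Repeated substitution gives a series whose terms take polylogarithmic time each. The resulting branching process is related to the marginal samplers of [AJ22, CCLZ26], but its weights may have either sign.

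**Partition functions (Section 4).** We write $Z$ as a product of $n$ inverse marginals. Known tree recursions give the explicit exponents. For a general system we reveal the spins on a sphere in random order, an idea from [CLMM23, CFG+25]. We show that the polynomial recursion obtained in this way has a small gradient.

## 2 Parallel quantum subroutines

Throughout, $\Delta\ge3$, the weights and the exponent $a\in(0,1)$ are constants. The weights and $a$ are rational, $d=\Delta-1$, and $0<\varepsilon<1$. The input is a string of $\tilde O(n)$ bits containing the adjacency lists of a graph on $\{1,\dots,n\}$ and any vertex labels.

Circuits receive the input as a basis state and consist of one- and two-qubit gates on arbitrary pairs. The notation $\tilde O$ hides powers of $\log(n/\varepsilon)$. A circuit is *shallow* if its depth is $\tilde O(1)$.

### 2.1 Batch evaluation

**Definition 2.1.** A function $f(s)$, which may depend on the input, is *local* if a deterministic algorithm with random access to the input computes it in time polynomial in $|s|$ and $\log(n/\varepsilon)$.

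**Lemma 2.2 (Batch evaluation, after [BBG+13]).** *Let $f$ be local and $T\le\mathrm{poly}(n/\varepsilon)$. A shallow reversible circuit of size $\tilde O(n+T)$ evaluates $f$ on $T$ arguments of length $\tilde O(1)$ and returns its workspace to zero.*

*Proof.* Run the $T$ computations in $\tilde O(1)$ synchronized rounds. In each round, each computation requests one input bit.

To serve a round, form a list containing the $T$ requests and one record for each input bit. Sort it by address with a sorting network, placing each record before the requests for its address. A parallel prefix computation copies each record's bit to the requests that follow it. A second sort returns the answers to the requesters.

This is a Boolean circuit of size $\tilde O(n+T)$ and depth $\tilde O(1)$. Computing it, copying the outputs and uncomputing makes it reversible. ∎

### 2.2 Mean estimation

The next procedure is a version of parallel amplitude estimation [OWY25].

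**Algorithm 1** (Parallel mean estimator, with parameters $Y$ and $t$).

1. Let $T$ be the least power of two with $T\ge16t$. Let $U$ prepare a uniform superposition of seeds $s$ and integers $0\le u<T$, and set a flag if $u/T<(1+Y(s))/2$. Let $p$ be the probability of the flag.
2. Convert $U$ into a unitary $O$ by Lemma A.1, with precision $1/(100T)$.
3. Prepare $T^{-1/2}\sum_{j<T}|j\rangle$. Copy the bit of weight $2^i$ into $2^i$ qubits, for every $i$.
4. Let each of the $T-1$ copies control $O$ on its own fresh register. Then erase the copies.
5. Apply the inverse Fourier transform and measure a phase $\tilde\varphi\in[-1/2,1/2)$. Output $4\pi\tilde\varphi-1$.

**Proposition 2.3 (Parallel mean estimator).** *Let $Y$ be a local function from seeds of length $\tilde O(1)$ to $[-1,1]$, and let $1\le t\le\mathrm{poly}(n/\varepsilon)$. Algorithm 1 estimates $\mathbb E[Y]$ over a uniform seed to error $1/t$, with probability at least $3/4$. It is a shallow circuit of size $\tilde O(n+t)$.*

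*Proof.* Suppose first that $O$ maps $|0\rangle$ exactly to $e^{ip}|0\rangle$. Then steps 3–4 produce $T^{-1/2}\sum_je^{ijp}|j\rangle$. By Lemma A.2, $|\tilde\varphi-p/(2\pi)|\le1/T$ with probability at least $8/\pi^2$. Since $|2p-1-\mathbb E[Y]|\le2/T$, the output then has error at most $(4\pi+2)/T\le1/t$.

The actual $O$ changes the final state by at most $1/100$ in norm, so the success probability exceeds $3/4$.

Step 3 uses CNOT trees. In step 4, all copies perform the same $\tilde O(1)$ operations. Their simultaneous controlled evaluations of the flag are supplied by Lemma 2.2. ∎

## 3 Sum estimation

### 3.1 Local expansions

**Definition 3.1.** A family of real numbers $(y_i)$ has a *local expansion of order $a$* if
$$y_i=\sum_{\omega\in\{0,1\}^*}w_i(\omega),\qquad |w_i(\omega)|\le2^{-|\omega|/a},$$
where $w_i(\omega)$ is a rational-valued local function of $(i,\omega)$.

Put $\kappa=1/a-1>0$. The terms with $|\omega|=k$ have total magnitude at most $2^{-\kappa k}$, so the series converges absolutely. In the next algorithm we pad the family with zeros so that its size $N$ is a power of two.

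**Algorithm 2** (Sum estimator for $y_1,\dots,y_N$).

1. Set $K=\lceil a\log_2(1/\varepsilon)\rceil$ and $\rho=2^{-\lfloor\kappa K\rfloor}$. Choose the least $L>K$ such that $L-K$ is a power of two and $N\sum_{k>L}2^{-\kappa k}\le\varepsilon/4$.
2. Compute $\sum_i\sum_{|\omega|\le K}w_i(\omega)$ to error $\varepsilon/4$, and call the result $H$.
3. For uniform $i\le N$, $k\in\{K+1,\dots,L\}$ and $\omega\in\{0,1\}^L$, define $Y=2^kw_i(\omega_1\cdots\omega_k)/\rho$.
4. Run Algorithm 1 on $Y$ with $t=\lceil2N(L-K)\rho/\varepsilon\rceil$, obtaining $\tilde y$.
5. Output $H+N(L-K)\rho\,\tilde y$.

**Theorem 3.2 (Sum estimator).** *Suppose $y_1,\dots,y_N$ have a local expansion of order $a$, with $N=O(n)$. Algorithm 2 estimates $\sum_iy_i$ to error $\varepsilon$ with probability at least $3/4$. It is a shallow circuit of size $\tilde O(n+N/\varepsilon^a)$. If the input is given by an oracle, it makes $\tilde O(N/\varepsilon^a)$ queries.*

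*Proof.* For $k>K$ we have $2^k|w_i(\omega_1\cdots\omega_k)|\le2^{-\kappa k}\le\rho$. Thus $|Y|\le1$, and
$$N(L-K)\rho\,\mathbb E[Y]=\sum_i\sum_{K<|\omega|\le L}w_i(\omega).$$
Step 4 estimates this sum to error $\varepsilon/2$. Step 2 and the omitted strings each contribute at most $\varepsilon/4$.

Step 2 evaluates fewer than $N2^{K+1}=O(N/\varepsilon^a)$ terms by Lemma 2.2. It rounds them to $O(\log(n/\varepsilon))$ bits and adds them along a binary tree. Finally, $L=O(\log(n/\varepsilon))$ and $\rho\le2\varepsilon^{1-a}$, so $t=\tilde O(N/\varepsilon^a)$. The query count is $\tilde O(1)$ times the number of local evaluations. ∎

### 3.2 From recursions to expansions

We now consider numbers $x_\alpha$ indexed by bit strings $\alpha$, called *states*. In the applications, a state describes a vertex and a modification of the graph, and $x_\alpha$ is a marginal probability.

**Definition 3.3.** The family $(x_\alpha)$ satisfies a *local recursion of order $a$* if the following conditions hold for some constant $M$.

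- **(R1)** Every $x_\alpha$ lies in $[1/M,M]$. A local function maps $\alpha$ to child states $\alpha_1,\dots,\alpha_D$ and to a pair $(P,Q)$ from a fixed finite set of pairs of polynomials over $\mathbb Q$. Each child is at most $O(\log n)$ bits longer than $\alpha$. Writing $\mathbf x=(x_{\alpha_1},\dots,x_{\alpha_D})$ and $F=P/Q$, we have $Q(\mathbf x)\ge1/M$ and $x_\alpha=F(\mathbf x)$.
- **(R2)** $\sum_j|\partial_jF(\mathbf x)|^a\le1/4$.
- **(R3)** For each constant $\eta>0$, a rational-valued local function $\tilde x_\alpha$ satisfies $|\tilde x_\alpha-x_\alpha|\le\eta$.

Condition (R2) concerns only the true values $\mathbf x$, which the algorithm does not know.

**Lemma 3.4 (Linearization).** *Assume (R1)–(R3). Let $r>0$ be a sufficiently small rational constant, take $\eta=r^2$, and put $z_\alpha=(x_\alpha-\tilde x_\alpha)/r$. Then $|z_\alpha|\le1$. Moreover, a local function of $\alpha$ returns a polynomial $\Phi_\alpha$ of bounded size, with rational coefficients $c_m$, such that*
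$$z_\alpha=\Phi_\alpha(z_\alpha,z_{\alpha_1},\dots,z_{\alpha_D})\qquad\text{and}\qquad\sum_m|c_m|^a\le\frac12. \tag{2}$$

*Proof.* Clearly $|z_\alpha|\le r\le1$. Let $\Gamma(y_0,\mathbf y)=P(\mathbf y)-y_0Q(\mathbf y)$, so that $\Gamma(x_\alpha,\mathbf x)=0$. Define
$$\Phi_\alpha(u_0,\mathbf u)=u_0+\frac{\Gamma(\tilde x_\alpha+ru_0,\ \tilde{\mathbf x}+r\mathbf u)}{r\,Q(\tilde{\mathbf x})}.$$
This polynomial satisfies the equation in (2).

There are finitely many pairs $(P,Q)$, and all arguments lie in a fixed bounded set. Hence $Q(\tilde{\mathbf x})\ge1/(2M)$ for small $r$, and the following estimates are uniform in $\alpha$ and in the input.

- The constant coefficient is $O(r)$, because $\Gamma(\tilde x_\alpha,\tilde{\mathbf x})=O(r^2)$.
- The coefficient of $u_0$ is $1-Q(\tilde{\mathbf x})/Q(\tilde{\mathbf x})=0$.
- For $j\ge1$, the coefficient of $u_j$ is
$$\frac{\partial_jP(\tilde{\mathbf x})-\tilde x_\alpha\,\partial_jQ(\tilde{\mathbf x})}{Q(\tilde{\mathbf x})}=\partial_jF(\mathbf x)+O(r^2).$$
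- A monomial of degree $k\ge2$ has coefficient $O(r^{k-1})$.

The number of monomials is bounded, and $|s+t|^a\le|s|^a+|t|^a$. By (R2), $\sum_m|c_m|^a\le1/4+O(r^a)$, which is at most $1/2$ for small $r$. ∎

Fix such an $r$, small enough that also $\tilde x_\alpha\ge1/(2M)$ and $2Mr\le2^{-1/a}$. For each nonzero coefficient of $\Phi_\alpha$, set
$$\ell_m=\lfloor a\log_2(1/|c_m|)\rfloor .$$
By (2), $\ell_m\ge1$ and $\sum_m2^{-\ell_m}\le2\sum_m|c_m|^a\le1$. Kraft's inequality therefore gives a prefix code for the monomials with word lengths $\ell_m$. We use the canonical such code, which is computable from the coefficients. By construction,
$$|c_m|\le2^{-\ell_m/a}. \tag{3}$$

**Algorithm 3** (Evaluation of $w_\alpha(\omega)$).

1. Read a prefix $0^{j-1}1$ of $\omega$. Set the weight to $(-1)^{j+1}(r/\tilde x_\alpha)^j/j$, and form a list of $j$ copies of $\alpha$.
2. While the list is nonempty, remove its first state $\alpha'$ and read the codeword of a monomial $m$ of $\Phi_{\alpha'}$. Multiply the weight by $c_m$. Append the states of the variables of $m$ to the list, with multiplicity.
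3. Output the weight if $\omega$ has been consumed exactly. Output $0$ if bits remain or if any read failed.

**Proposition 3.5 (Expansion of the logarithm).** *If $(x_\alpha)$ satisfies a local recursion of order $a$, then Algorithm 3 defines a local expansion of order $a$ of $\ln(x_\alpha/\tilde x_\alpha)$.*

*Proof.* Each iteration consumes at least one bit. There are thus at most $|\omega|$ iterations, and every state has length $|\alpha|+O(|\omega|\log n)$. Hence $w_\alpha(\omega)$ is local.

The initial weight has magnitude at most $(2Mr)^j\le2^{-j/a}$. Together with (3), this gives $|w_\alpha(\omega)|\le2^{-|\omega|/a}$.

It remains to identify the sum. Fix $j$ and start step 2 with weight $1$. Associate with each partial run its weight times the product of the $z$-values in its list. By (2), this quantity equals its sum over all one-step continuations of the run. Consequently $z_\alpha^j$ equals the total weight of the runs that finish within $t$ iterations, plus the contribution of the runs still unfinished after $t$ iterations.

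Since $\sum_m|c_m|\le\sum_m|c_m|^a\le1/2$, the unfinished runs have total absolute weight at most $2^{-t}$. All $z$-values have magnitude at most $1$, so their contribution tends to zero. The finished runs therefore sum to $z_\alpha^j$.

Distinct runs correspond to distinct strings, and the series converges absolutely. Thus
$$\sum_\omega w_\alpha(\omega)=\sum_{j\ge1}\frac{(-1)^{j+1}}{j}\Big(\frac{rz_\alpha}{\tilde x_\alpha}\Big)^j=\ln\frac{x_\alpha}{\tilde x_\alpha}.\qquad∎$$

## 4 Partition function estimation

Section 4.1 derives the estimator and gives two ways to obtain the recursion it needs. Section 4.2 applies them to specific models.

### 4.1 General algorithm

We use a telescoping product over vertices,
$$Z=\prod_{i=1}^n\frac{g_i}{x_{\alpha_i}}, \tag{4}$$
where the positive rationals $g_i$ and the states $\alpha_i$ are local functions of $i$.

**Theorem 4.1 (Partition function estimator).** *Suppose (4) holds and $(x_\alpha)$ satisfies a local recursion of order $a$. Then a shallow quantum circuit of size $\tilde O(n/\varepsilon^a)$ outputs the logarithm of a number $\tilde Z$ such that $|\tilde Z-Z|\le\varepsilon Z$ with probability at least $3/4$.*

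*Proof.* Write
$$\ln Z=\sum_i\ln(g_i/\tilde x_{\alpha_i})-\sum_i\ln(x_{\alpha_i}/\tilde x_{\alpha_i}).$$
Compute the first sum to error $\varepsilon/4$ by Lemma 2.2. Estimate the second to error $\varepsilon/4$ by Proposition 3.5 and Theorem 3.2. An additive error of $\varepsilon/2$ in $\ln Z$ gives relative error at most $\varepsilon$. ∎

The parallel circuit uses $\tilde O(n/\varepsilon^a)$ qubits. With quantum random access to the input, one can instead add the terms sequentially and use ordinary amplitude estimation [BHMT02]. This takes the same total time and $\tilde O(1)$ working qubits.

**Tree recursions.** Suppose the states $\alpha_i$ in (4) are the roots of finite trees. Roots have at most $\Delta$ children and other nodes have at most $d$. The value at a node $\alpha$ is a function $f_\alpha$ of the values at its children, and is a constant at a leaf.

We require that $f_\alpha$ and the children are local functions of $\alpha$, and that states grow by $O(\log n)$ bits per level. The functions $f_\alpha$ belong to a fixed finite set of rational functions over $\mathbb Q$. Finally, there is a compact interval $I\subset(0,\infty)$ with rational endpoints such that, on arguments in $I$, every $f_\alpha$ has a positive denominator and takes values in $I$.

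**Proposition 4.2 (Tree recursions).** *In this setting, suppose there are $\gamma\in(0,1)$ and a continuous function $\phi:I\to(0,\infty)$ such that*
$$\sum_j|\partial_jf_\alpha(\mathbf y)|\,\frac{\phi(y_j)}{\phi(f_\alpha(\mathbf y))}\le\gamma \tag{5}$$
*at every non-root node, for all $\mathbf y$ with entries in $I$. Then the conclusion of Theorem 4.1 holds for every*
$$a>\frac{\ln d}{\ln(d/\gamma)}.$$

*Proof.* Compose the recursion for $R$ levels. This expresses $x_\alpha$ as a rational function $F$ of at most $\Delta d^{R-1}$ descendants. For fixed $R$ only finitely many functions arise. Clearing denominators leaves a denominator that is positive on arguments in $I$, so compactness gives (R1).

The ratios of $\phi$ telescope in the chain rule. Hence $\sum_j|\partial_jF(\mathbf y)|\le C\gamma^R$ whenever the entries of $\mathbf y$ lie in $I$. Here $C$ accounts for $\max\phi/\min\phi$ and for the root, and does not depend on $R$. Substituting an endpoint of $I$ for every variable thus gives error at most $C\gamma^R|I|$. This proves (R3).

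By Hölder's inequality,
$$\sum_j|\partial_jF(\mathbf x)|^a\le(\Delta d^{R-1})^{1-a}(C\gamma^R)^a .$$
Our assumption on $a$ says that $d^{1-a}\gamma^a<1$. So (R2) holds for a large enough constant $R$. ∎

Truncating the same recursion gives the deterministic exponent $b=\ln d/\ln(1/\gamma)$. The threshold in Proposition 4.2 equals $b/(1+b)$.

**General spin systems.** Fix $A$, $B$ and a class of graphs of maximum degree at most $\Delta$. The system is *permissive* if, for every vertex and every assignment to its neighbors, some spin makes all factors at that vertex positive.

A *pinning* $\tau$ assigns spins to some vertices, and the other vertices are *free*. It is *feasible* if it has positive probability. In a permissive system this holds exactly when all factors inside its domain are positive, because such a pinning can be extended greedily.

Write $\mu_v^\tau$ for the marginal at $v$ conditioned on $\tau$. Call a spin $c$ *allowed* at $(\tau,v)$ if $\mu_v^\tau(c)>0$. This can be checked from the neighbors of $v$. There is a constant $p_0>0$ such that every allowed spin has marginal at least $p_0$ [CFG+25, Section 2]. Let $S_R(v)$ be the set of vertices at distance exactly $R$ from $v$.

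**Definition 4.3.** The system has *decaying correlations* if there is a function $\chi$ with $R\chi(R)\to0$ such that
$$\sum_{u\in S_R(v)}\max_e\big|\mathrm{Cov}_{\mu^\tau}(\mathbf 1_{\sigma_v=c},\mathbf 1_{\sigma_u=e})\big|\le\chi(R)$$
for all graphs in the class, feasible pinnings $\tau$, free vertices $v$, spins $c$ and radii $R\ge1$.

Lemma A.3 shows that this holds under coupling independence. It also holds under a spectral gap assumption on graphs of subexponential growth.

**Theorem 4.4 (Spin systems).** *For every permissive spin system with decaying correlations there is a constant $a<1$ for which the conclusion of Theorem 4.1 holds.*

*Proof.* The states are the triples $(\tau,v,c)$ with $\tau$ feasible, $v$ free and $c$ allowed. Their values $\mu_v^\tau(c)$ lie in $[p_0,1]$.

*The product.* We need a feasible configuration $\sigma^*$ whose spins are local functions. The deterministic algorithm of [GPS88] properly colors a bounded-degree graph with $O(1)$ colors in $O(\log^*n)$ rounds. Assign spins greedily, one color class at a time. Each spin then depends on $\Delta^{O(\log^*n)}=\tilde O(1)$ vertices and is local.

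The chain rule gives
$$Z=\frac{W(\sigma^*)}{\prod_i\mu_i^{\sigma^*_{<i}}(\sigma_i^*)}.$$
This has the form (4), where $g_i$ collects the factors of $W(\sigma^*)$ whose largest vertex is $i$. We encode each pinning by an index $i$, standing for $\sigma^*_{<i}$, and a list of additional pinned vertices with their spins.

*Influence of one spin.* Fix a state $(\tau,v,c)$ and a radius $R\ge2$. Let $S$ be the set of free vertices in $S_R(v)$. Let $\rho$ range over the feasible extensions of $\tau$ to subsets of $S$, and let $S(\rho)$ be the part of $S$ that remains free. For $u\in S(\rho)$, define
$$J(\rho,u)=\max_{e\text{ allowed}}\big|\mu_v^{\rho,u\mapsto e}(c)-\mu_v^\rho(c)\big|.$$
Each difference here is a covariance divided by $\mu_u^\rho(e)\ge p_0$. Therefore
$$\sum_{u\in S(\rho)}J(\rho,u)\le\chi(R)/p_0. \tag{6}$$
Put $\xi(R)=(1+R\ln\Delta)\chi(R)/p_0$, which tends to zero. Since $|S|\le\Delta^R$,
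$$\sum_{m=1}^{|S|}\frac{\chi(R)}{p_0\,m}\le\xi(R). \tag{7}$$
If $S(\rho)$ is empty, the Markov property shows that $\mu_v^\rho(c)$ depends only on the ball of radius $R$. It is then computable by enumeration and belongs to a fixed finite set of rationals.

*Condition (R3).* Extend $\tau$ greedily to a feasible pinning $\rho^*$ that covers $S$. Reveal the spins of $\rho^*$ on $S$ in uniformly random order. When $m$ vertices remain, the next one is uniform among them. By (6), the expected absolute change of the marginal at $v$ is then at most $\chi(R)/(p_0m)$.

Summing with (7) gives $|\mu_v^{\rho^*}(c)-\mu_v^\tau(c)|\le\xi(R)$. A large enough constant $R$ achieves any constant accuracy.

*Condition (R1).* For $u\in S(\rho)$, let $e_0$ be the smallest spin allowed at $(\rho,u)$. Introduce a variable $y_{\rho,u,e}$ for each other allowed spin $e$. Its child state is $(\rho,u,e)$.

Define polynomials $F_\rho$ by induction on $m=|S(\rho)|$. For $m=0$, let $F_\rho$ be the constant $\mu_v^\rho(c)$. For $m\ge1$, let
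$$F_\rho=\frac1m\sum_{u\in S(\rho)}\Big(F_{\rho,u\mapsto e_0}+\sum_{e\ne e_0}y_{\rho,u,e}\,\big(F_{\rho,u\mapsto e}-F_{\rho,u\mapsto e_0}\big)\Big), \tag{8}$$
where the inner sum is over allowed spins.

At the true values $y_{\rho,u,e}=\mu_u^\rho(e)$, the law of total probability gives $F_\rho=\mu_v^\rho(c)$ by induction. For fixed $R$, the polynomial $F_\tau$ is locally computable and, up to naming its variables, belongs to a fixed finite set. Each child adds at most $\Delta^R$ pinned vertices. So (R1) holds with $P=F_\tau$ and $Q=1$.

*Condition (R2).* Let $\Lambda_m$ be the largest $\ell_1$ norm of $\nabla F_\rho$ at the true values, over all $\rho$ with $|S(\rho)|=m$. Then $\Lambda_0=0$.

Differentiate (8). The derivatives of the inner polynomials appear in a convex combination, with weights $\mu_u^\rho(e)/m$. The explicit occurrence of $y_{\rho,u,e}$ contributes at most $2J(\rho,u)/m$. By (6),
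$$\Lambda_m\le\Lambda_{m-1}+\frac{2q\,\chi(R)}{p_0\,m}.$$
Thus $\|\nabla F_\tau\|_1\le2q\,\xi(R)$ by (7).

Fix $R$ so that this is at most $1/8$, and let $D$ be a constant bound on the number of variables. Hölder's inequality gives $\sum_j|\partial_jF_\tau|^a\le D^{1-a}8^{-a}$. This is at most $1/4$ for $a<1$ close enough to $1$. Theorem 4.1 now applies. ∎

### 4.2 Applications

In each case below, we obtain a shallow circuit of size $\tilde O(n/\varepsilon^a)$.

**Counting $k$-colorings.** Proper colorings form a permissive system when $k>\Delta$. Coupling independence holds for $\Delta\ge3$ and $k\ge11\Delta/6$ [CFG+25]. Theorem 4.4 and Lemma A.3 give an exponent $a<1$ in this range, which contains the range $k>2\Delta$ used in [CH23].

**Ising model.** Give each edge the weight $1+\theta\sigma_u\sigma_v$, where $\sigma\in\{\pm1\}^V$. Give each vertex with spin $+1$ a weight $\lambda_v$ from a fixed finite set of positive rationals. Up to a known factor, the model of [CH23] has $\theta=\tanh(\beta/2)$ and $\lambda_v=1$. Its uniqueness condition is $\theta<1/d$. We allow $0<|\theta|<1/d$.

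In (4), let $x_{\alpha_i}$ be the probability that $\sigma_i=-1$ given that all earlier spins are $-1$. By Weitz's theorem [Wei06], this equals the root marginal in the tree of self-avoiding walks from $i$. In that tree, a walk that reaches a pinned vertex or closes a cycle ends in a pinned leaf. The spin of the leaf is determined by the pinning, or by the order of the edges at the repeated vertex.

Let $y_j$ be the probability of spin $-1$ at child $j$ in its own subtree, and put $m_j=1-2y_j$. Pinned children are treated as constants $m_j=\pm1$. The recursion is
$$f(\mathbf y)=\frac{\prod_j(1-\theta m_j)}{\prod_j(1-\theta m_j)+\lambda_v\prod_j(1+\theta m_j)}.$$
Its values lie in a fixed compact interval $I\subset(0,1)$. In the coordinate $h=\frac12\ln\frac{1-x}{x}$, it reads
$$h_v=\tfrac12\ln\lambda_v+\sum_j\operatorname{artanh}(\theta\tanh h_j),\qquad\frac{\partial h_v}{\partial h_j}=\theta\,\frac{1-m_j^2}{1-\theta^2m_j^2}. \tag{9}$$
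With $\phi(x)=x(1-x)$, the summands of (5) are $|\partial h_v/\partial h_j|\le|\theta|$. Hence $\gamma=d|\theta|$, and every $a>\ln d/\ln(1/|\theta|)$ is admissible.

**Counting matchings.** Let $Z(G)=\sum_M\lambda^{|M|}$, summed over matchings, for a fixed $\lambda>0$. Put $x_{G,v}=Z(G-v)/Z(G)$. Deleting the vertices in order gives (4) with $g_i=1$.

Conditioning on the edge that covers $v$ gives the recursion
$$x_{G,v}=\Big(1+\lambda\sum_{u\sim v}x_{G-v,u}\Big)^{-1}.$$
Take $I=[1/(1+\lambda\Delta),1]$ and the potential $\phi(x)=x(2-x)$ of [SSSY17]. Let $s>0$ solve $s(s+1)=\lambda d$, and write $\Sigma=\lambda\sum_jy_j$. By Cauchy–Schwarz, the left side of (5) is
$$\frac{2\Sigma-\lambda\sum_jy_j^2}{1+2\Sigma}\le\frac{2\Sigma-\Sigma^2/(s(s+1))}{1+2\Sigma}=\frac{s}{s+1}-\frac{(\Sigma-s)^2}{s(s+1)(1+2\Sigma)}.$$
So $\gamma=s/(s+1)$, and every $a>\ln d/\ln(d+d/s)$ is admissible. For $\Delta=3$ and $\lambda=1$ we have $s=1$, and the threshold is $1/2$.

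**Counting independent sets.** Now let $Z(G)$ sum $\lambda^{|U|}$ over independent sets $U$, and define $x_{G,v}$ as above. If $u_1,u_2,\dots$ are the neighbors of $v$, then
$$x_{G,v}=\Big(1+\lambda\prod_jx_{G-v-u_1-\dots-u_{j-1},\,u_j}\Big)^{-1}.$$
The interval $I=[(1+\lambda)^{-1},(1+\lambda(1+\lambda)^{-\Delta})^{-1}]$ is invariant. We use $\phi(x)=x\sqrt{1-x}$, which is the potential of [LLY13] in these coordinates.

The left side of (5) equals $\sqrt{1-f}\,\sum_j\sqrt{1-y_j}$. Put $t=(\prod_jy_j)^{1/d}$. By Cauchy–Schwarz and the AM–GM inequality, its square is at most
$$\frac{d^2\lambda t^d(1-t)}{1+\lambda t^d}.$$
This is at most $\gamma^2$ exactly when $\lambda t^d(d^2-\gamma^2-d^2t)\le\gamma^2$. The left side is maximized at $t=(d^2-\gamma^2)/(d(d+1))$. Thus (5) holds whenever
$$\lambda d\left(\frac{d^2-\gamma^2}{d(d+1)}\right)^{d+1}\le\gamma^2 .$$
Some $\gamma<1$ satisfies this throughout the uniqueness region $\lambda<d^d/(d-1)^{d+1}$. For $\lambda=1$ and $\Delta=3,4,5$, one may take $\gamma^2=0.424,\ 0.69,\ 0.962$. Proposition 4.2 then gives $a=0.62,\ 0.86,\ 0.99$.

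## Appendix A: Algorithmic primitives

**Lemma A.1 (Amplitude-to-phase conversion [GAW19, Theorem 14]).** *Let $U$ act on $m$ qubits and set a flag with probability $p$ when applied to $|0\rangle$. For every $\eta\in(0,1/2)$ there is a unitary $O$ with $\|O|0\rangle-e^{ip}|0\rangle\|\le\eta$. It uses $O(\log(1/\eta))$ controlled calls to $U$ and $U^\dagger$, and $\mathrm{poly}(m,\log(1/\eta))$ other gates.*

**Lemma A.2 (Phase estimation [BHMT02, Theorem 11]).** *Applying the inverse Fourier transform to $T^{-1/2}\sum_{j<T}e^{2\pi ij\varphi}|j\rangle$ and measuring gives $\varphi$ to within $1/T$ modulo $1$, with probability at least $8/\pi^2$.*

For a possibly infeasible pinning, define $\mu^\tau$ using only the factors that involve a free vertex. A permissive system has *$C$-coupling independence* if, whenever two pinnings with the same domain differ at one vertex, their distributions have a coupling with expected Hamming distance at most $C$.

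The next lemma collects known implications. Part (i) comes from [CFG+25]. For the principle behind part (ii), see [BKMP05].

**Lemma A.3 (Sources of decay).** *A permissive system has decaying correlations under either of these conditions.*

1. *It has $C$-coupling independence for a constant $C$.*
2. *Uniformly over the class, $|S_R(v)|\le e^{o(R)}$. Moreover, for a constant $g>0$ and every feasible pinning, the Glauber dynamics on the $n'$ free vertices has spectral gap at least $g/n'$.*

*Proof.* (i) By [CFG+25, Section 3], two pinnings $\tau_1,\tau_2$ that differ only at $v$ satisfy
$$\sum_{u\in S_R(v)}d_{\rm TV}(\mu_u^{\tau_1},\mu_u^{\tau_2})\le2C\,2^{-\lceil R/(2C)\rceil}.$$
For an allowed spin $c$, the covariance in Definition 4.3 has magnitude at most
$$\sum_{c'}\mu_v^\tau(c')\,d_{\rm TV}(\mu_u^{\tau,v\mapsto c},\mu_u^{\tau,v\mapsto c'}).$$
For other spins it is zero. Summing over $u$ gives an exponentially decaying $\chi$.

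(ii) Let $E_w$ be conditional expectation given all spins except that of the free vertex $w$. These are orthogonal projections on $L^2(\mu^\tau)$, and they commute for nonadjacent vertices. The operator $\sum_w(\mathrm{Id}-E_w)$ has gap at least $g$ above the constants. The detectability lemma [AAV16] then says that the product $\Pi$ of all the $E_w$, in any order, has norm at most $(1+g/\Delta^2)^{-1/2}$ on mean-zero functions.

Order the factors by the classes of a proper $(\Delta+1)$-coloring. Start from $\mathbf 1_{\sigma_v=c}$ and apply $\Pi$ a total of $j=\lfloor(R-1)/(\Delta+1)\rfloor$ times. Every intermediate function depends only on spins at distance less than $R$ from $v$.

For a free $u\in S_R(v)$, the factor $E_u$ therefore acts trivially. Every other factor is self-adjoint and fixes $\mathbf 1_{\sigma_u=e}$. The covariance with $\mathbf 1_{\sigma_u=e}$ is thus unchanged, and so has magnitude at most $(1+g/\Delta^2)^{-j/2}$. Summing over $e^{o(R)}$ vertices proves the claim. ∎

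## Appendix B: Lower bounds

We use a special case of the adversary method [Amb02].

**Lemma B.1.** *Suppose that flipping any bit of any $s\in\{0,1\}^N$ changes a real function $g(s)$ by more than $2\varepsilon$. Then estimating $g$ to error $\varepsilon$ with probability $2/3$ takes $\Omega(N)$ quantum queries.*

*Proof.* Let $\psi_s$ be the state of the algorithm on input $s$, and consider $\sum_{s,i}|\langle\psi_s|\psi_{s\oplus i}\rangle|$. This sum starts at $N2^N$. It ends at most at $(2\sqrt2/3)N2^N$, because the output distinguishes neighboring inputs.

Let $\Pi_i$ project onto queries to bit $i$. One query changes the sum by at most
$$2\sum_{s,i}\|\Pi_i\psi_s\|\,\|\Pi_i\psi_{s\oplus i}\|\le2\cdot2^N.\qquad∎$$

**Proposition B.2.**

1. *For a small enough constant $\varepsilon$, approximating $Z$ takes $\Omega(n)$ quantum queries in each model of Section 4.2, where the Ising fields are part of the input.*
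2. *Let $0<\theta<1/d$ and $a^*=\ln d/\ln(1/\theta)$. Estimating one Ising marginal to relative error $\varepsilon$, with fields in $\{1,2\}$, takes $\Omega(\varepsilon^{-a^*})$ quantum queries in the worst case. For every $a>a^*$, $\tilde O(\varepsilon^{-a})$ queries suffice.*

*Proof.* (i) Take $\lfloor n/2\rfloor$ disjoint pairs of vertices, and let each input bit decide whether a pair is joined by an edge. For the Ising model, take isolated vertices with fields in $\{1,2\}$ instead. Flipping a bit changes $\ln Z$ by a nonzero constant, so Lemma B.1 applies.

(ii) The upper bound follows from Proposition 3.5 and Theorem 3.2 with $N=1$, using the Ising recursion of Section 4.2.

For the lower bound, take the complete $d$-ary tree of height $k$. Internal vertices have field $1$, and the fields of the $d^k$ leaves are the input. Let the leaf values $h$ vary continuously in $[0,\frac12\ln2]$. By (9), a vertex at height $j$ has $0\le h\le(d\theta)^j\cdot\frac12\ln2$. The derivative of its parent's value with respect to its own is therefore at least
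$$\theta(1-h^2)\ge\theta\big(1-(d\theta)^{2j}/8\big).$$
Since $d\theta<1$, the infinite product of the factors $1-(d\theta)^{2j}/8$ is positive. Flipping any leaf thus changes the value $h$ at the root by $\Omega(\theta^k)$.

The logarithm of the root marginal is $-\ln(1+e^{2h})$, whose derivative has magnitude at least $1$ for $h\ge0$. Choose $k$ so that $\theta^k$ is a sufficiently large constant multiple of $\varepsilon$. Lemma B.1 then gives $\Omega(d^k)=\Omega(\varepsilon^{-a^*})$ queries. ∎
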